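\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\zo}{\{0,1\}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\MCSP}{\mathrm{MCSP}}
\newcommand{\MKTP}{\mathrm{MKTP}}
\newcommand{\Gap}{\mathrm{GapMCSP}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\KT}{\mathrm{KT}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\DeclareMathOperator*{\E}{\mathbf{E}}

\begin{document}

\title{Approximating circuit size is not hard for parity\\ under small-depth Turing reductions}
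\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that parity has no non-uniform $\AC$ Turing reduction to the problem of approximating the circuit complexity of a truth table, for any approximation factor that tends to infinity. In particular, this problem is not $\NP$-hard under such reductions. Allender, Ilango, and Vafa~\cite{AIV21} proved this for reductions that make $O(1)$ queries, and asked about the general case. Quantitatively, a depth-$d$ reduction from $n$-bit parity to factor-$K$ approximation needs size $n^{\Omega(K/d)}$, for all $K$ up to $n^{\Omega(1/d)}$. The bound relativizes, and it is nearly the best bound that does: for each constant $K$, size $n^{O(K)}$ suffices relative to some oracle.

The main tool is a switching lemma for unbounded fan-in gates that compute \emph{partial} functions. It assumes only that the bitwise majority of a few yes-instances is never a no-instance. We use the freedom to choose answers outside the promise, together with an inequality of Talagrand, to replace such a gate by a narrow DNF. The lemma applies equally to formula size, circuit size of partial functions, Kolmogorov complexity, and graph coloring.
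\end{abstract}

\section{Introduction}\label{sec:intro}

The Minimum Circuit Size Problem ($\MCSP$) is among the few natural problems in $\NP$ whose complexity is still undetermined. Its input is the truth table $T\in\zo^N$ of a Boolean function on $\log N$ variables and a threshold $s$, and it asks whether the circuit complexity $\CC(T)$ is at most $s$. An efficient algorithm for $\MCSP$ would rule out pseudorandom functions~\cite{KC00}, yet no deterministic polynomial-time reduction from satisfiability is known. The textbook $\NP$-complete problems are already complete under $\AC$ reductions. A line of work has therefore examined what weak reductions can do with $\MCSP$~\cite{MW17,AHK17,AH19,AIV21}, a setting in which unconditional answers are within reach.

This paper concerns the approximation version. For a function $g$ with $g(s)\ge s$, let $\Gap_g$ be the promise problem on pairs $(T,s)$, $s\ge 1$, with
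\[
\text{yes-instances: } \CC(T)\le s, \qquad\qquad \text{no-instances: } \CC(T)>g(s).
\]
Approximation within a factor $K$ is the case $g(s)=Ks$, and we call $g$ \emph{superlinear} if $g(s)/s\to\infty$. A \emph{solution} is any language that contains all yes-instances and no no-instance. An \emph{oracle circuit} has unbounded fan-in AND and OR gates, NOT gates, and oracle gates. As usual for promise problems, it \emph{reduces} a function $f$ to $\Gap_g$ if it computes $f$ whichever solution answers its queries. An \emph{$\AC$ Turing reduction} is a non-uniform family of such circuits with constant depth and polynomial size. Its queries may be adaptive and may use different thresholds.

One reason to study the gap is that many hardness proofs for $\MCSP$ use it only to distinguish pseudorandom truth tables from random ones, and so tolerate a large gap. Another is that a gap is needed to transfer hardness between related measures, such as circuit size and $\KT$ complexity~\cite{ABK06}. Knowing which reductions can exploit a gap tells us which of these proof strategies can succeed.

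\subsection{Prior results}

\noindent{\bf Hardness.} The exact problem is useful to very weak reductions. Golovnev et al.~\cite{GII19} showed that majority, and hence parity, has an $\AC$ Turing reduction to $\MCSP$. Allender and Hirahara~\cite{AH19} showed that $\MKTP$, the analogous problem for $\KT$ complexity, is hard for the class $\mathsf{DET}$ under non-uniform $\mathsf{NC}^0$ many-one reductions. Their proof tolerates only a factor of $1+o(1)$. Large gaps can be tolerated when the reduction is allowed majority gates: Oliveira and Santhanam~\cite{OS17} proved hardness for $\mathsf{NC}^1$ under $\mathsf{TC}^0$ truth-table reductions.

\medskip
\noindent{\bf Non-hardness.} Murray and Williams~\cite{MW17} proved that $\MCSP$ is not $\NP$-hard under reductions that compute each output bit in time $n^{1/2-\varepsilon}$. Allender and Hirahara~\cite{AH19} excluded much stronger reductions, but only for the factor $N^{1-o(1)}$ and only under a cryptographic assumption.

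The work closest to ours is that of Allender, Ilango, and Vafa~\cite{AIV21}. They proved unconditionally that parity does not reduce to a superlinear approximation of circuit size by an $\AC$ reduction that makes $O(1)$ queries. For weaker approximations they also excluded some more powerful, but still restricted, reductions. They asked whether their theorem extends to general truth-table and Turing reductions. They also asked whether it extends to constant factors, and to reductions computed in $\AC[2]$.

\subsection{Our results}

\begin{table}[t]
\renewcommand{\arraystretch}{1.35}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & Factor & Reduction & From parity \\ \hline
\cite{GII19} & exact & $\AC$ Turing & exists \\ \hline
\cite{OS17} & large & $\mathsf{TC}^0$ truth-table & exists (from all of $\mathsf{NC}^1$) \\ \hline
\cite{AIV21} & $\omega(1)$ & $\AC$, $O(1)$ queries & does not exist \\ \hline\hline
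{\bf This work} & $\omega(1)$ & $\AC$ Turing & does not exist \\
 & $K\le n^{\gamma/d}$ & depth $d$, Turing & needs size $n^{\Omega(K/d)}$ \\ \hline
\end{tabular}
\caption{Small-depth reductions to approximating circuit size.}
\end{table}

We answer the first question of~\cite{AIV21}, with no loss in the gap and no restriction on the queries.

\begin{theorem}\label{thm:main}
Let $g$ be superlinear. Every language with an $\AC$ Turing reduction to $\Gap_g$ has average sensitivity $n^{o(1)}$. In particular, neither parity nor majority has such a reduction.

Furthermore, there is an absolute constant $\gamma>0$ such that, for $2\le K\le n^{\gamma/d}$, every depth-$d$ oracle circuit that reduces $n$-bit parity to $\Gap_{Ks}$ has size $n^{\Omega(K/d)}$.
\end{theorem}

Thus $\Gap_g$ is not hard under $\AC$ Turing reductions for $\mathsf{TC}^0$, $\mathsf{L}$, $\mathsf{P}$, or $\NP$. Some gap is necessary, by~\cite{GII19}. For constant $d$ and $K=n^{\gamma/d}$ the size bound is $\exp(n^{\Omega(1/d)})$, which is the order of the size needed for parity with no oracle at all. Corollary~\ref{cor:other} gives the first part of Theorem~\ref{thm:main} for several other approximation problems.

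We do not settle the other two questions of~\cite{AIV21}, but we show that they need a different kind of proof. Let $\Gap^A_g$ be the version of the problem in which complexity is measured by circuits with gates for a language $A$. Theorem~\ref{thm:main} holds for $\Gap^A_g$ for every $A$, with the same proof. In contrast, both of the other proposed extensions fail for some $A$.

\begin{theorem}\label{thm:oracle}
Let $L$ be any language.
\begin{enumerate}
\item For every integer $K\ge1$ there is an oracle $A$ such that $L$ has a many-one reduction to $\Gap^A_{Ks}$ with $n^{O(K)}$ output bits, each a constant or an AND of at most $K$ literals.
\item There is an oracle $A$ such that $L$ has a many-one reduction to $\Gap^A_{s^2}$ with $\poly(n)$ output bits, each a constant or an AND of affine forms over $\mathbb{F}_2$.
\end{enumerate}
\end{theorem}

So among relativizing results, $\omega(1)$ is exactly the right factor in Theorem~\ref{thm:main}, and at constant depth $n^{\Theta(K)}$ is the right size.

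\subsection{Our approach}\label{sec:approach}

We forget almost everything about circuit size and treat the oracle as a partial function with one closure property.

A \emph{partial gate} of fan-in $N$ is a pair $(Y,Z)$ of disjoint subsets of $\zo^N$. On an input in $Y$ the only \emph{legal} value is $1$, on an input in $Z$ the only legal value is $0$, and elsewhere both values are legal. An \emph{evaluation} of a circuit of partial gates on an input $x$ assigns to each gate a value that is legal given the values feeding it. The circuit \emph{computes} $f$ if, for every $x$, every evaluation gives the output the value $f(x)$.

For odd $r$, write $\Maj(T_1,\dots,T_r)$ for the bitwise majority of $r$ strings of equal length. A gate $(Y,Z)$ is \emph{$r$-separated} if
\[
\Maj(T_1,\dots,T_r)\notin Z\qquad\text{for all }T_1,\dots,T_r\in Y\text{ (not necessarily distinct)},
\]
or if the same holds with $Y$ and $Z$ exchanged. AND, OR, and NOT gates are $r$-separated for every $r$, since one of their two sides is a single string. A gate that approximates circuit size within a factor $K$ is $r$-separated for $r$ up to $\Omega(K)$, since the majority of $r$ small circuits is a small circuit.

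Our main technical result bounds the average sensitivity $\as(f)$ of whatever such gates compute.

\begin{theorem}\label{thm:tech}
Let $t,d\ge1$. Suppose that $f:\zo^n\to\zo$ is computed by a circuit of depth at most $d$ with at most $S$ gates, each of which is $(2t+1)$-separated. Then
\[
\as(f)\ \le\ (t+1)\Bigl(10t\,(2nS)^{1/(t+1)}\Bigr)^{2d}.
\]
\end{theorem}

The fan-in of the gates plays no role. For $t=\lceil\log(2nS)\rceil$ the bound is $(\log nS)^{O(d)}$, which extends the bounds of Linial, Mansour, and Nisan~\cite{LMN93} and Boppana~\cite{Bop97} for $\AC$, up to the constant in the exponent. For Theorem~\ref{thm:main} the important case is that $t$ is a large constant.

\section{One query, many queries, and proof outline of Theorem~\ref{thm:tech}}

\noindent{\bf One query.} Consider a many-one reduction $x\mapsto(T(x),s)$ that sends even inputs to yes-instances and odd inputs to no-instances. By the classical method of~\cite{FSS84,Ajt83}, we may fix most variables so that each bit of $T(x)$ is computed by a decision tree of constant depth $t$. Take an odd input $x$ and $2t+1$ of its neighbors, all of which are even. A given tree reads at most $t$ variables on $x$, so it has the same value on $x$ as on most of these neighbors. Hence $T(x)$ is the bitwise majority of $2t+1$ truth tables of complexity at most $s$. It therefore has complexity $O(ts)$, a contradiction.

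The idea of rebuilding the truth table of a no-instance from those of a few yes-instances is already in~\cite{AIV21}. In the language of H{\aa}stad, Jukna, and Pudl\'ak~\cite{HJP95}, the point $x$ is a limit of its neighbors.

\medskip
\noindent{\bf Many queries.} Two difficulties appear for general reductions. First, no individual gate has to decide anything. Its query may fall in the gap on most inputs, and its answer helps to form later queries. So we cannot look for a contradiction at one gate, and must instead replace every gate by a simple function.

Second, a union bound over $n^{a}$ gates needs an error probability below $n^{-a}$ for each gate, for an arbitrary constant $a$. We cannot make every gate constant with this probability. Already a gate whose answer is one input variable survives a random restriction as often as that variable does.

\subsection{Proof outline of Theorem~\ref{thm:tech}}

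We work up from the inputs, keeping a decision tree of depth $t$ for each gate already processed. Each level uses two random restrictions, both of which leave a variable free with a small probability $q$.

\begin{itemize}
\item {\bf A separated gate becomes a narrow DNF.} After the first restriction, we let the gate answer $0$ exactly when some $t$ free variables certify that its query is not in $Y$. This answer is always legal on $Y$. Now fix an input $x$ whose query is in $Z$, and consider the sets of variables whose flipping moves the query into $Y$. By the one-query argument, no $2t+1$ of these sets are pairwise disjoint. We show in Section~\ref{sec:hitting} that the members of such a family that lie inside a sparse random set can almost always be hit by $t$ points. These points are the certificate we need. The failure probability is $O(qt)^{t+1}$, which is small enough for the union bound.

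\item {\bf The DNF becomes a shallow tree.} The second restriction turns the DNF back into a tree of depth $t$, by H{\aa}stad's switching lemma. The depth does not grow from one level to the next, so one separation parameter serves for the whole circuit.
\end{itemize}

The trees need not give legal answers everywhere. They do so on almost all inputs, and this is enough to bound the average sensitivity.

\subsection{Preliminaries}

The \emph{size} of an oracle circuit is its number of wires plus its number of inputs. Each oracle gate has $N$ wires that carry a truth table and some further wires that carry a threshold in binary. The \emph{level} of a gate is the length of a longest path to it from an input or a constant. Logarithms are in base $2$.

We let $\CC(T)$ be the least number of wires in a circuit for $T$ over a fixed finite complete basis, with constants available for free. Counting gates instead would change only constant factors. The measure $\CC^A$ also allows gates of any fan-in that test membership in $A$. We use only the following standard properties. The first holds because the majority of $r$ bits has circuits of size $O(r)$.

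\begin{fact}\label{fact:cc}
There is an integer $c\ge1$ such that the following hold for $\CC$ and for every $\CC^A$, for all $N=2^\nu$, all $s\ge1$, and all odd $r$.
\begin{enumerate}
\item[(a)] If $T_1,\dots,T_r\in\zo^N$ have complexity at most $s$, then $\Maj(T_1,\dots,T_r)$ has complexity at most $crs$.
\item[(b)] Every $T\in\zo^N$ has complexity at most $cN$.
\item[(c)] There are at most $(s+\nu+2)^{cs}$ circuits with $\nu$ inputs and at most $s$ wires.
\end{enumerate}
\end{fact}

A \emph{$q$-random subset} of a set contains each element independently with probability $q$. For a family $\calD$ of subsets, $\mu_q(\calD)$ is the probability that a $q$-random subset belongs to $\calD$. For $x\in\zo^m$ and $R\subseteq[m]$, let
\[
x[R]=\{y\in\zo^m: y_i=x_i\text{ for all }i\notin R\}
\]
be the subcube through $x$ with \emph{free} variables $R$. If $x$ is uniform and $R$ is an independent $q$-random subset of $[m]$, then $x[R]$ is the usual random restriction. We use H{\aa}stad's lemma in its decision tree form.

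\begin{fact}[\cite{Has86}; see {\cite[Section 4.4]{OD14}}]\label{fact:hastad}
Let $\Phi$ be a DNF of width at most $w$, let $x$ be uniform, and let $R$ be $q$-random. The restriction of $\Phi$ to $x[R]$ has decision tree depth at least $k$ with probability at most $(5qw)^k$.
\end{fact}

The \emph{average sensitivity} of $f$ is $\as(f)=\sum_i\Pr_x[f(x)\ne f(x^{\oplus i})]$, where $x^{\oplus i}$ is $x$ with bit $i$ flipped. It is $n$ for parity and $\Theta(\sqrt n)$ for majority.

\section{Lower bounds against separated gates yield non-hardness of approximating circuit size}

In this section we derive Theorem~\ref{thm:main} from Theorem~\ref{thm:tech}. An oracle circuit differs from a circuit of partial gates in two ways. Its thresholds may depend on the input, and two gates that ask the same query always get the same answer. The next lemma removes both differences.

\begin{lemma}\label{lem:convert}
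There is an absolute constant $\alpha\ge1$ such that the following holds. Let $r$ be odd, let $s_0\ge1$, and suppose that $g(s)\ge crs$ for all $s\ge s_0$. If an oracle circuit $C$ of depth $d$ and size $S\ge2$ reduces $f$ to $\Gap_g$, then $f$ is computed by a circuit of $r$-separated gates with depth at most $\alpha d$ and at most $S^\alpha M$ gates, where
\[
M=(s_0+\log S+2)^{c(s_0-1)}.
\]
\end{lemma}

\begin{proof}
We keep the AND, OR, and NOT gates of $C$, and replace each oracle gate $G$ by a subcircuit built in two steps. Write $Q_G=(T,s)$ for the query of $G$, where $T$ has length $N\le S$.

\medskip
\noindent\emph{Fixed thresholds.} For each $\sigma\in[cN]$ we compute a bit $P_\sigma(T)$. If $\sigma\ge s_0$, we use the partial gate with
\[
Y=\{T:\CC(T)\le\sigma\},\qquad Z=\{T:\CC(T)>g(\sigma)\}.
\]
It is $r$-separated by Fact~\ref{fact:cc}(a). If $\sigma<s_0$, we compute the predicate $\CC(T)\le\sigma$ exactly by a DNF, which has at most $M$ terms by Fact~\ref{fact:cc}(c). The \emph{tentative answer} of $G$ is
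\[
b_G=[\,s>cN\,]\ \vee\ \bigvee_{\sigma\in[cN]}\bigl([\,s=\sigma\,]\wedge P_\sigma(T)\bigr).
\]
In every evaluation, $b_G=1$ if $Q_G$ is a yes-instance and $b_G=0$ if it is a no-instance. For $s>cN$ this uses Fact~\ref{fact:cc}(b).

\medskip
\noindent\emph{Consistent answers.} Fix a linear order $\prec$ on the oracle gates of $C$ in which lower levels come first. The \emph{final answer} of $G$ is the tentative answer of the first gate that asks the same query:
\[
a_G=\bigvee_{G'\preceq G}\Bigl(b_{G'}\wedge[\,Q_{G'}=Q_G\,]\wedge\bigwedge_{G''\prec G'}[\,Q_{G''}\ne Q_G\,]\Bigr).
\]
We feed $a_G$ to every gate that $G$ fed in $C$.

\medskip
All queries in this formula belong to gates whose level is at most that of $G$. So the new circuit is acyclic, and each level of $C$ becomes $O(1)$ levels. The comparisons have constant depth and $O(S)$ gates each, so there are $O(S^3M)$ gates in all.

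Fix an input $x$ and an evaluation of the new circuit. Define an oracle $O$ on each query that occurs in the evaluation to be the tentative answer of the first gate that asks it. These values respect the promise, so $O$ extends to a solution of $\Gap_g$. Since $a_G=O(Q_G)$ for every $G$, induction on the level shows that the evaluation reproduces the computation of $C$ on $x$ with oracle $O$. Its output is therefore $f(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, suppose that the reduction has depth $d$ and size at most $n^a$, and let $\varepsilon>0$. Choose a constant $t\ge1$ with
\[
\frac{2\alpha d\,(a\alpha+2)}{t+1}\le\varepsilon .
\]
Since $g$ is superlinear, there is a constant $s_0$ with $g(s)\ge c(2t+1)s$ for all $s\ge s_0$. Apply Lemma~\ref{lem:convert} with $r=2t+1$. Here $M$ is polylogarithmic in $n$, so for large $n$ the resulting circuit has at most $n^{a\alpha+1}$ gates. Theorem~\ref{thm:tech} now bounds the average sensitivity by
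\[
(t+1)(10t)^{2\alpha d}\bigl(2n^{a\alpha+2}\bigr)^{2\alpha d/(t+1)}=O(n^\varepsilon).
\]

For the second part, put $\gamma=1/(30\alpha)$ and let $S\ge n$ be the size of the reduction. If $K<3c$, the bound $S\ge n$ is already of the required form. Otherwise let $t=\lfloor K/(3c)\rfloor\ge1$, so that $c(2t+1)\le K$. Lemma~\ref{lem:convert} applies with $s_0=1$ and $M=1$, and Theorem~\ref{thm:tech} gives
\[
n\ \le\ (t+1)(10t)^{2\alpha d}\,\bigl(2nS^\alpha\bigr)^{2\alpha d/(t+1)}.
\]
Since $K\ge2$, we have $(t+1)(10t)^{2\alpha d}\le(10K)^{3\alpha d}\le K^{15\alpha d}\le\sqrt n$. Also $2nS^\alpha\le S^{\alpha+2}$. Hence
\[
S\ \ge\ n^{(t+1)/(4\alpha(\alpha+2)d)}=n^{\Omega(K/d)}.\qedhere
\]
\end{proof}

Only Fact~\ref{fact:cc} was used about circuit size, so the proof also covers every $\CC^A$. It extends to other measures as well.

\begin{corollary}\label{cor:other}
The first part of Theorem~\ref{thm:main} also holds for superlinear approximation of formula size, of circuit size of partial functions, and of plain Kolmogorov complexity. It holds too for distinguishing $3$-colorable graphs on $v$ vertices from graphs of chromatic number greater than $k(v)$, for any $k(v)\to\infty$.
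\end{corollary}

\begin{proof}
The proof of the first part needs three properties of a measure.
\begin{enumerate}
\item[(i)] For each odd $r$, the majority of $r$ strings of measure at most $s$ has measure $O_r(s)$.
\item[(ii)] The measure of an $N$-bit instance is $O(N)$.
\item[(iii)] For each fixed $s$, having measure at most $s$ is expressed by a DNF with $N^{o(1)}$ terms.
\end{enumerate}
For formula size, (i) follows by substitution into a fixed formula for majority, and (ii) and (iii) hold as for circuits. For Kolmogorov complexity, (i) follows by concatenating $r$ programs, (ii) is trivial, and (iii) holds because fewer than $2^{s+1}$ strings have complexity at most $s$.

For a partial function, recode each entry in constant depth by the two bits ``is $0$'' and ``is $1$.'' If a majority of $r$ tables specify the value $b$ at some entry, then the majority of $r$ circuits consistent with those tables outputs $b$ there. This gives (i). Consistency with one fixed circuit is an AND of literals, which gives (iii), and (ii) is clear.

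For coloring, the bitwise majority of $r$ adjacency matrices describes a subgraph of the union of the $r$ graphs. If each graph is $3$-colorable, the union is $3^r$-colorable. So a gate with $k(v)\ge3^r$ is $r$-separated. The remaining gates have bounded fan-in and can be replaced by DNFs of constant size. Consistency of answers is enforced as in Lemma~\ref{lem:convert}.
\end{proof}

\begin{remark}
For $\KT$ complexity, (ii) and (iii) hold, and (i) holds up to the time overhead with which the universal machine runs $r$ descriptions in turn. If this overhead is a factor $O_r(\varphi(s))$, the proof applies whenever $g(s)/(s\varphi(s))\to\infty$. In particular it gives every superlinear gap when the overhead is constant, in contrast with the hardness of the factor $1+o(1)$ in~\cite{AH19}.
\end{remark}

\section{Hitting a Family Inside a Sparse Random Set}\label{sec:hitting}

A family $\calD$ of subsets of $[m]$ is a \emph{down-set} if it is closed under taking subsets. For a nonempty down-set $\calD$ and $R\subseteq[m]$, let
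\[
\dist(R,\calD)=\min\{|I| : I\subseteq R,\ R\setminus I\in\calD\}.
\]
The next lemma says that if $\calD$ is not too unlikely at density $p$, then a much sparser random set is almost always within a constant distance of it. It is a form of Talagrand's inequality for the two-point space~\cite[Section~2.3]{Tal95}. We include the short proof, which follows his induction.

\begin{lemma}\label{lem:talagrand}
Let $\calD$ be a nonempty down-set of subsets of $[m]$, let $0<q\le p<1$, and let $R$ be a $q$-random subset of $[m]$. Then
\[
\E\bigl[(p/q)^{\dist(R,\calD)}\bigr]\le\frac1{\mu_p(\calD)}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=p/q\ge1$. We use induction on $m$. For $m=0$ both sides are $1$. For $m\ge1$, let
\[
\calD_0=\{W\subseteq[m-1]:W\in\calD\},\qquad
\calD_1=\{W\subseteq[m-1]:W\cup\{m\}\in\calD\}.
\]
These are down-sets with $\calD_1\subseteq\calD_0$ and $\calD_0\neq\emptyset$. With $a=\mu_p(\calD_1)/\mu_p(\calD_0)\in[0,1]$ we have
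\[
\mu_p(\calD)=\mu_p(\calD_0)\bigl(1-p(1-a)\bigr).
\]

Let $R^-=R\setminus\{m\}$. If $m\notin R$, then $\dist(R,\calD)=\dist(R^-,\calD_0)$. If $m\in R$, then $\dist(R,\calD)$ is at most $1+\dist(R^-,\calD_0)$, and it is also at most $\dist(R^-,\calD_1)$ when $\calD_1\ne\emptyset$. Put $b=\max(a,1/\lambda)$. The induction hypothesis, applied to the better of the two bounds, gives
\[
\E\bigl[\lambda^{\dist(R,\calD)}\bigr]\le\frac{1-q+q/b}{\mu_p(\calD_0)}.
\]
Since $1/b\le\lambda$ and $a\le b\le1$,
\[
1-q+\frac qb=1+\frac{q(1-b)}{b}\le1+p(1-a)\le\frac1{1-p(1-a)}.
\]
The last three displays give the claimed bound.
\end{proof}

\begin{corollary}\label{cor:hitting}
Let $r\ge2$, and let $\calF$ be a family of subsets of $[m]$ in which there is no sequence of $r$ pairwise disjoint members. Let $R$ be a $q$-random subset of $[m]$, where $0<q\le1/r$. For every integer $t\ge0$, except with probability at most $r(qr)^{t+1}$, there is a set $I\subseteq R$ with $|I|\le t$ such that $R\setminus I$ contains no member of $\calF$.
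\end{corollary}

\begin{proof}
Let $\calD$ be the down-set of all $W\subseteq[m]$ that contain no member of $\calF$. Place each element of $[m]$ independently in one of $r$ parts, chosen uniformly. At least one part belongs to $\calD$, since otherwise the parts would contain $r$ pairwise disjoint members of $\calF$. Each part is a $(1/r)$-random set, so $\mu_{1/r}(\calD)\ge1/r$. Lemma~\ref{lem:talagrand} with $p=1/r$ and Markov's inequality now give
\[
\Pr[\dist(R,\calD)\ge t+1]\le r(qr)^{t+1}.\qedhere
\]
\end{proof}

\section{Switching Lemma for Separated Gates}

We now show that a separated gate on top of shallow decision trees can be replaced by a shallow decision tree.

\begin{theorem}[Switching Lemma for Separated Gates]\label{thm:switch}
Let $t\ge1$ and $0<q\le1/(10t)$. Let $(Y,Z)$ be a $(2t+1)$-separated gate of fan-in $N$. Let $T:\zo^m\to\zo^N$ be a map each of whose coordinates has a decision tree of depth at most $t$. Then to each pair of subcubes $\rho'\subseteq\rho$ one can assign a decision tree $h_{\rho,\rho'}$ of depth at most $t$, on the free variables of $\rho'$, such that
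\[
\Pr\bigl[\,h_{x[R],\,x[R']}(x)\text{ is not a legal value on }T(x)\,\bigr]\le(10qt)^{t+1}.
\]
Here $x\in\zo^m$ is uniform, $R$ is a $q$-random subset of $[m]$ independent of $x$, and $R'$ is a $q$-random subset of $R$.
\end{theorem}

\begin{remark}
The separation $2t+1$ cannot be lowered to $t$. Let $t$ be odd, and let $T(x)$ list the values of all ANDs of at most $t$ literals. Let $Y$ and $Z$ be the images under $T$ of the even and the odd inputs. Given an odd $x$ and even $a_1,\dots,a_t$, some such AND accepts $x$ and rejects every $a_j$. So this gate is $t$-separated, yet on top of $T$ it computes parity.
\end{remark}

Put $r=2t+1$. By exchanging $Y$ and $Z$ and negating the trees $h_{\rho,\rho'}$ if necessary, we may assume that no majority of $r$ strings of $Y$ lies in $Z$. Let
\[
X_1=T^{-1}(Y),\qquad X_0=T^{-1}(Z)
\]
be the sets of inputs on which the value is forced to be $1$ and $0$, respectively.

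\subsection{The certificate DNF}

Let $\rho$ be a subcube. Define $\Phi_\rho$ to be the OR of all terms that have at most $t$ literals, use only free variables of $\rho$, and are satisfied by no point of $X_1\cap\rho$. If $X_1\cap\rho$ is empty, this includes the empty term and $\Phi_\rho\equiv1$. By construction,
\begin{equation}\label{eq:onesided}
\Phi_\rho(x)=0\qquad\text{for every }x\in X_1\cap\rho .
\end{equation}
We intend to answer $1-\Phi_\rho$, so it remains to study inputs in $X_0$.

\subsection{Inputs on the other side}

For $x\in X_0$, let
\[
\calF_x=\bigl\{\,\{i:a_i\ne x_i\}\ :\ a\in X_1\,\bigr\}.
\]

\begin{claim}\label{claim:disjoint}
There is no sequence of $r$ pairwise disjoint members of $\calF_x$.
\end{claim}

\begin{proof}
Suppose that $a_1,\dots,a_r\in X_1$ differ from $x$ on pairwise disjoint sets. Fix a coordinate of $T$. Its tree reads at most $t$ variables on input $x$, and each variable lies in at most one of the $r$ sets. So at least $t+1$ of the points $a_j$ follow the same path as $x$. Since this holds for every coordinate,
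\[
T(x)=\Maj\bigl(T(a_1),\dots,T(a_r)\bigr).
\]
But $T(x)\in Z$ and every $T(a_j)\in Y$, which contradicts separation.
\end{proof}

\begin{claim}\label{claim:dnf}
For every fixed $x\in X_0$, we have $\Pr_R\bigl[\Phi_{x[R]}(x)=0\bigr]\le r(qr)^{t+1}$.
\end{claim}

\begin{proof}
Note that $q\le1/r$. By Claim~\ref{claim:disjoint} and Corollary~\ref{cor:hitting}, except with probability $r(qr)^{t+1}$ there is $I\subseteq R$ with $|I|\le t$ such that $R\setminus I$ contains no member of $\calF_x$. This says that the subcube $x[R\setminus I]$ contains no point of $X_1$. The term that fixes the variables in $I$ to their values in $x$ is then a term of $\Phi_{x[R]}$, and $x$ satisfies it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:switch}}

If the restriction of $1-\Phi_\rho$ to $\rho'$ has a decision tree of depth at most $t$, let $h_{\rho,\rho'}$ be such a tree. Otherwise let $h_{\rho,\rho'}$ be the constant $0$.

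Put $\rho=x[R]$ and $\rho'=x[R']$. By~\eqref{eq:onesided}, the value $h_{\rho,\rho'}(x)$ can be illegal only if one of two events occurs.

The first event is that $x\in X_0$ and $\Phi_\rho(x)=0$. Since $R$ is independent of $x$, Claim~\ref{claim:dnf} bounds its probability by $r(qr)^{t+1}$.

The second event is that $\Phi_\rho$ restricted to $\rho'$ has decision tree depth at least $t+1$. Conditioned on $\rho$, the point $x$ is uniform in $\rho$, and $R'$ is an independent $q$-random set of its free variables. So Fact~\ref{fact:hastad} bounds the probability by $(5qt)^{t+1}$.

Finally, $r\le5t$ and $r+1\le2^{t+1}$, so
\[
r(qr)^{t+1}+(5qt)^{t+1}\le(r+1)(5qt)^{t+1}\le(10qt)^{t+1}.
\]
This proves Theorem~\ref{thm:switch}.\qed

\section{Proof of Theorem~\ref{thm:tech}}

Set
\[
q=\frac{1}{10t\,(2nS)^{1/(t+1)}},\qquad\text{so that}\qquad S\,(10qt)^{t+1}=\frac1{2n}.
\]
Let $x\in\zo^n$ be uniform. Independently of $x$, let $R_0=[n]$, and for $j=1,\dots,2d$ let $R_j$ be a $q$-random subset of $R_{j-1}$. The \emph{history} after $\ell$ levels is
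\[
H_\ell=\bigl(x[R_0],x[R_1],\dots,x[R_{2\ell}]\bigr).
\]
It is determined by $R_0,\dots,R_{2\ell}$ and the bits of $x$ outside $R_{2\ell}$. Conditioned on $H_\ell$, the point $x$ is therefore uniform in the subcube $x[R_{2\ell}]$, and it is independent of the later sets $R_j$.

\subsection{The circuit collapses}

\begin{lemma}\label{lem:collapse}
There is a decision tree $h$ of depth at most $t$ on the variables $R_{2d}$, determined by $H_d$, such that $\Pr[h(x)\ne f(x)]\le1/(2n)$.
\end{lemma}

\begin{proof}
By induction on $\ell$, we assign to each input and each gate of level at most $\ell$ a tree of depth at most $t$ on the variables $R_{2\ell}$, determined by $H_\ell$. Input variables and constants are trees of depth at most $1$, which starts the induction.

Let $G$ be a gate of level $\ell\ge1$, and condition on $H_{\ell-1}$. The trees of the inputs of $G$ define a map $T$ on the subcube $x[R_{2\ell-2}]$. Apply Theorem~\ref{thm:switch} to $G$ and $T$, with $R=R_{2\ell-1}$ and $R'=R_{2\ell}$, and assign the resulting tree to $G$. Except with probability $(10qt)^{t+1}$, its value at $x$ is legal given the values at $x$ of the trees feeding $G$. After doing this for every gate of level $\ell$, restrict all earlier trees to $x[R_{2\ell}]$. This does not change their values at $x$.

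By a union bound over the gates, except with probability $1/(2n)$ the values of all the trees at $x$ form an evaluation of the circuit on $x$. In that case the tree $h$ assigned to the output has $h(x)=f(x)$.
\end{proof}

\subsection{Completing the proof}

The set $R_{2d}$ is $q^{2d}$-random and independent of $x$, so
\[
q^{2d}\,\as(f)=\E\Bigl[\sum_{i\in R_{2d}}\mathbf 1[f(x)\ne f(x^{\oplus i})]\Bigr].
\]
With $h$ as in Lemma~\ref{lem:collapse}, each summand is at most
\[
\mathbf 1[h(x)\ne h(x^{\oplus i})]+\mathbf 1[h(x)\ne f(x)]+\mathbf 1[h(x^{\oplus i})\ne f(x^{\oplus i})].
\]
The first terms sum to at most $t$, because $h$ reads at most $t$ variables on $x$. Conditioned on $H_d$, the points $x$ and $x^{\oplus i}$ have the same distribution for each $i\in R_{2d}$. So the second and third terms together contribute at most $2n\Pr[h(x)\ne f(x)]\le1$ to the expectation. Hence $\as(f)\le(t+1)\,q^{-2d}$, which is the bound of Theorem~\ref{thm:tech}.\qed

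\section{Proof of Theorem~\ref{thm:oracle}}

The reduction writes down the values of many random tests on its input. The oracle stores this truth table for members of $L$ only. A small circuit for the table of a non-member can consult only a few stored tables at each position, and we choose the tests so that this is not enough.

Let $m_1$ be a sufficiently large constant, depending on $K$ in part~1, and let $m_{i+1}=m_i^3$. Pad an input $x$ of length $n$ to $\hat x=x10^{m-n-1}$, where $m$ is the least $m_i$ greater than $n$. Then $m\le\max(m_1,n^3)$. Let $L_m\subseteq\zo^m$ be the set of padded members of $L$ of length $m$. Put $k=K$ in part~1 and $k=2m$ in part~2. In both cases $k\le2m$.

\subsection{The random tests}

We need a distribution $\calH$ on functions $h:\zo^m\to\zo$ and a number $\eta>0$ with the following property. For every $z\in\zo^m$, every set $Q\not\ni z$ of at most $k$ points, and every bit $b$,
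\begin{equation}\label{eq:test}
\Pr_{h\sim\calH}\bigl[h(z)=b\text{ and }h\text{ vanishes on }Q\bigr]\ge\eta.
\end{equation}
In both parts, $h$ is the constant $0$ with probability $1/2$, which handles $b=0$.

In part~1, $h$ is otherwise an AND of $k$ independent uniformly random literals. For each point of $Q$ there is a literal that is false there and true at $z$. So \eqref{eq:test} holds with $\eta=\frac12(2m)^{-k}$.

In part~2, $h$ is otherwise an AND of $j=\lceil\log(2k)\rceil$ independent uniformly random affine forms. Such an AND accepts $z$ with probability $2^{-j}\ge1/(4k)$. Given this, it accepts any other fixed point with probability $2^{-j}\le1/(2k)$, so it vanishes on $Q$ with probability at least $1/2$. Thus \eqref{eq:test} holds with $\eta=1/(16k)$.

\subsection{The oracle}

The oracle $A$ contains only strings of length $2m_i$, and we fix these lengths in increasing order. Consider $m=m_i$. Let $N=2^\nu$ be the least power of two with $N\ge m^5/\eta$. Then $\nu\le m$, since $m_1$ is large. Draw $h_p\sim\calH$ independently for each \emph{position} $p\in\zo^\nu$, and let
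\[
T(z)=\bigl(h_p(z)\bigr)_{p\in\zo^\nu}.
\]
The strings of length $2m$ in $A$ are those of the form $z\,p\,0^{m-\nu}$ with $z\in L_m$ and $h_p(z)=1$.

The reduction maps $x$ to $(T(\hat x),2m)$. Its output bits have the required form, and their number is $n^{O(K)}$ in part~1 and $\poly(n)$ in part~2. If $z\in L_m$, a single oracle gate computes $T(z)$, so $\CC^A(T(z))\le2m$. For $s=2m$ the number $2km$ equals $Ks$ in part~1 and $s^2$ in part~2. The following claim therefore completes the proof.

\begin{claim}
The functions $h_p$ can be fixed so that $\CC^A(T(z))>2km$ for every $z\in\zo^m\setminus L_m$.
\end{claim}

\begin{proof}
Fix $z\notin L_m$ and a circuit $D$ with $\nu$ inputs and at most $2km$ wires. It has at most $k$ oracle gates of fan-in $2m$. It has none of fan-in $2m_{i+1}$ or more, and the answers of its other oracle gates are already fixed.

We reveal the functions $h_p$ in rounds. In each round, take the first position $p$ whose function is not yet revealed, and simulate $D$ on input $p$. Answer $0$ to every query about position $p$ itself. Answer a query about another position $p'$ truthfully, revealing $h_{p'}$. Without looking at $h_p$, this determines an output bit $b$ and the set $Q\subseteq L_m$ of points that were queried at position $p$. We have $|Q|\le k$ and $z\notin Q$.

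Now reveal $h_p$. By~\eqref{eq:test}, with conditional probability at least $\eta$ it vanishes on $Q$ and has $h_p(z)=1-b$. In that case the simulation was the true computation, and $D$ disagrees with $T(z)$ at $p$.

Each round reveals at most $k+1$ functions, so there are at least $N/(k+1)$ rounds. Hence $D$ computes $T(z)$ with probability at most
\[
(1-\eta)^{N/(k+1)}\le\exp(-m^4/3).
\]
By Fact~\ref{fact:cc}(c) there are $2^{O(m^2\log m)}$ pairs $(z,D)$, and a union bound finishes the proof.
\end{proof}

\end{document}
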